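\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\tA}{{}^t\!A}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Cubic Klein-Gordon systems]{Classification of cubic Klein-Gordon systems in one space dimension by the decay of small solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

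\begin{abstract}
We consider the full eight-parameter family of systems of two cubic Klein-Gordon equations in one space dimension. We give an algebraic condition on the coefficients which is necessary and sufficient for compactly supported data of small size $\eps$ to generate global solutions bounded by $C\eps t^{-1/2+C\eps^2}$. Under this condition we find the asymptotic behavior of every such solution, and we decide whether the loss from the linear decay rate is at most logarithmic or can be a power of $t$. The solutions of the limit ODE system need not be bounded. In particular, we prove the asymptotic formulas conjectured by Masaki, Segata, and Uriya for two model systems. We also exhibit a system violating the condition for which arbitrarily small solutions blow up in finite time.
\end{abstract}

\maketitle

\section{Introduction}
We study small real-valued solutions $u=(u_1,u_2)$ to
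\begin{equation}\label{E:sys}
\left\{
\begin{aligned}
&(\square+1)u_1=\la_1u_1^3+\la_2u_1^2u_2+\la_3u_1u_2^2+\la_4u_2^3,\\
&(\square+1)u_2=\la_5u_1^3+\la_6u_1^2u_2+\la_7u_1u_2^2+\la_8u_2^3,
\end{aligned}
\right.
\end{equation}
where $\square=\pt_t^2-\pt_x^2$, $x\in\R$, and $\la_j\in\R$. We abbreviate the system as $(\square+1)u=F(u)$. Fix $R>0$, and let $\mathcal D_R$ be the space of real data in $H^8\times H^7$ supported in $[-R,R]$. The initial condition is
\begin{equation}\label{E:IC}
(u,\pt_tu)(0)=\varphi\in\mathcal D_R,\qquad \|\varphi\|_{H^8\times H^7}\le\eps .
\end{equation}
Cubic terms have a long-range effect in one dimension. Formally, the amplitude of the solution along a ray evolves in the time $s\approx\log t$ by the \emph{limit ODE system}
\begin{equation}\label{E:ODE}
\frac{d\alpha}{ds}=N(\alpha):=-\frac{i}{4\pi}\int_0^{2\pi}e^{-i\theta}F\big(2\Re(\alpha e^{i\theta})\big)\,d\theta .
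\end{equation}
We denote its flow by $\Phi_s$.

For the single equation, Delort \cite{Del} obtained the decay $t^{-1/2}$ with a logarithmic phase correction; see Segata \cite{S} for the complex-valued equation. Kim and Sunagawa \cite{KS} treated systems for which a positive Hermitian form does not increase along \eqref{E:ODE}. Sunagawa \cite{Su} found a logarithmic loss of decay for $F=(0,u_1^3)$.

Masaki, Segata, and Uriya \cite{MSU} identified \eqref{E:sys} with a traceless matrix $A$. Up to linear changes of the unknowns, they classified the set $Z_1$ of systems of rank one and a set $Z_2$ of systems of rank two (see \cite{M1} for an extension). They found the asymptotic behavior for $F=(\la_1u_1^3,\la_6u_1^2u_2)$ with $\la_6/\la_1\in\{1,3\}$, which again shows a logarithmic loss. Two of their models were left open, namely
\begin{align}
F(u)&=\big((u_1^2-3u_2^2)u_1,\ (3u_1^2-u_2^2)u_2\big),\label{E:m1}\\
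F(u)&=\big((u_1^2-u_2^2)u_1,\ (u_1^2-u_2^2)u_2\big).\label{E:m2}
\end{align}
For these they conjectured asymptotic formulas with a polynomial loss \cite[Remark 1.17]{MSU}.

More is known for cubic Schr\"odinger systems. Classes of rank three with a bounded limit flow are treated in \cite{M2,MSU2}. A polynomial loss is proved in \cite{KMSU} for a triangular system, and recently in \cite{MSU3} for the integrable AKNS system with exponentially decaying data. The last work is the closest to ours. It rests on a gauge transform adapted to that system and on a decreasing radius of analyticity.

In this paper we treat all systems \eqref{E:sys}.

\subsection{Classification of systems}
\subsubsection{The matrix and the cone}
The matrix of \cite{MSU} is
\[
A=\begin{pmatrix}
\la_2&\la_6-3\la_1&-3\la_5\\
\la_3&\la_7-\la_2&-\la_6\\
3\la_4&3\la_8-\la_3&-\la_7
\end{pmatrix}.
\]
We equip $\R^3$ with the Lorentzian form $Q(X)=X_1X_3-X_2^2/4$. We write $Q(X,Y)$ for its polarization and put $v^\perp=\{X: Q(v,X)=0\}$. A vector $v\ne0$ is \emph{timelike}, \emph{null}, or \emph{spacelike} if $Q(v)$ is positive, zero, or negative. A null eigenvector $v$ of a matrix $B$ is called \emph{tame} if $Bv^\perp\subset v^\perp$ and $B$ acts on the line $v^\perp/\R v$ as a nonnegative number.

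\begin{definition}
The system is \emph{explosive} if $\rank A\ge2$ and one of the matrices $B=\pm\tA$ has one of the following properties.
\begin{itemize}
\item[(E1)] $B$ has a timelike eigenvector, and either its eigenvalue is nonzero or $B$ is nilpotent.
\item[(E2)] The spectrum of $B$ is real, and the largest eigenvalue has a null eigenvector which is not tame.
\end{itemize}
\end{definition}

A linear change of the unknowns conjugates $\tA$, up to a nonzero factor, by a map which multiplies $Q$ by a positive number. Hence the definition depends only on the equivalence class. Such a change can move any null line to $\R e_3$. The vector $e_3$ is an eigenvector of $\tA$ with $e_3^\perp$ invariant if and only if
\begin{equation}\label{E:flag}
\la_3=\la_4=\la_8=0 .
\end{equation}
In this case $\tA$ acts as $-\la_7$ on $\R e_3$ and as $\la_7-\la_2$ on $e_3^\perp/\R e_3$.

\subsubsection{The classification theorem}
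\begin{theorem}\label{T:class}
For every system \eqref{E:sys} and every $R>0$, the following are equivalent.
\begin{itemize}
\item[(a)] The system is not explosive.
\item[(b)] The flow $\Phi_s$ is global, and there is $K$ such that $|\Phi_s(a)|\le K|a|e^{K|a|^2|s|}$ for all $a,s$.
\item[(c)] The flow $\Phi_s$ is global, and there is $K$ such that $\|D\Phi_s(a)\|\le Ke^{K|a|^2|s|}$ for all $a,s$.
\item[(d)] There are $\eps_0,C>0$ such that for $\eps\le\eps_0$ every solution to \eqref{E:sys}--\eqref{E:IC} exists for all $t\ge0$ and satisfies
\begin{equation}\label{E:decay}
\|u(t)\|_{L^\infty}\le C\eps(1+t)^{-\frac12+C\eps^2}.
\end{equation}
\end{itemize}
\end{theorem}

Global existence for \eqref{E:ODE} alone does not imply (d); see Example \ref{X:super}.

\subsection{Results on the large time behavior}
\subsubsection{Non-explosive systems}
The next theorem holds for any number $n$ of components, that is, for any homogeneous cubic polynomial map $F:\R^n\to\R^n$. For $|x|<t$ we put $y=x/t$ and $\varrho=\sqrt{t^2-x^2}$.

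\begin{theorem}\label{T:asym}
Assume {\rm(c)} and let $0<\delta<1/10$. If $\eps$ is small, then $(\square+1)u=F(u)$ with \eqref{E:IC} has a unique solution in $C([0,\infty);H^8)\cap C^1([0,\infty);H^7)$, and \eqref{E:decay} holds. Moreover, there is a continuous $\mathfrak a:(-1,1)\to\C^n$ with $|\mathfrak a(y)|\lesssim\eps(1-y^2)^{1/2-\delta}$ such that
\[
u(t,x)=\frac{2}{\varrho^{1/2}}\Re\Big[e^{i\varrho}\,\Phi_{\log\varrho}\big(\mathfrak a(y)\big)\Big]+O\big(\eps t^{-\frac23+\delta}\big)
\]
in $L^\infty_x(\R)$ as $t\to\infty$, where the first term is taken to be zero for $|x|\ge t$. For $|x|<t$ the remainder is also $O(\eps t^{-3/2+\delta}(1-y^2)^{-5/4})$.
\end{theorem}

For the two systems of \cite[Theorem 1.14]{MSU}, the remainder obtained there for $H^{15}\times H^{14}$ data is better than ours near the light cone.

We say that a non-explosive system is of \emph{power type} in the following two cases.
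\begin{itemize}
\item $\rank A=1$ and the range of $\tA$ is timelike. By \cite[Theorem 1.9]{MSU}, this is the class of \eqref{E:m1}.
\item The system is equivalent to one with \eqref{E:flag} and $\la_2=\la_7$, in which $\la_2\ne0$ or $(\la_6-\la_1)(\la_6-3\la_1)<0$.
\end{itemize}
The second case contains \eqref{E:m2}, as one sees with the unknowns $u_1\pm u_2$. No system of rank three is of power type.

\begin{theorem}\label{T:rate}
Suppose that \eqref{E:sys} is not explosive.
\begin{enumerate}
\item If it is not of power type, there is $\gamma\ge0$ such that for small $\eps$
\[
\|u(t)\|_{L^\infty}\lesssim\eps(1+t)^{-1/2}\big(1+\eps^2\log(1+t)\big)^\gamma .
\]
\item If it is of power type, there are a smooth $\varphi\in\mathcal D_R$ and $c>0$ such that, for all small $\eps>0$, the solution with data $\eps\varphi$ satisfies
\[
\limsup_{t\to\infty}t^{\frac12-c\eps^2}|u(t,0)|=\infty .
\]
\end{enumerate}
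\end{theorem}

The formulas conjectured in \cite{MSU} hold for all small data in $\mathcal D_R$.

\begin{corollary}\label{C:conj}
Let $F$ be \eqref{E:m1} or \eqref{E:m2}, and let $\delta,\eps$ be as in Theorem \ref{T:asym}. There are continuous $f_\pm$ supported in $[-1,1]$ such that, with $w_+=f_+(y)e^{i\varrho+i\Psi(y)\log\varrho}$ and $w_-=f_-(y)e^{i\varrho+i\ol{\Psi(y)}\log\varrho}$, the following hold up to $O(\eps t^{-2/3+\delta})$ in $L^\infty_x$: $u_1=t^{-1/2}\Re(w_++w_-)$, and
\begin{align*}
u_2&=t^{-1/2}\Im(w_+-w_-),&\Psi&=-\tfrac32\sqrt{1-y^2}\,f_+\ol{f_-}&&\text{for \eqref{E:m1}},\\
u_2&=t^{-1/2}\Re(w_+-w_-),&\Psi&=-\tfrac12\sqrt{1-y^2}\,(f_+\ol{f_-}+2\ol{f_+}f_-)&&\text{for \eqref{E:m2}}.
\end{align*}
\end{corollary}

\subsubsection{Explosive systems}
Property (d) fails for every explosive system. Global existence itself can fail.

\begin{theorem}\label{T:blow}
Let $F(u)=(0,u_1u_2^2)$. There is $\varphi\in\mathcal D_R$ such that for every $\eps>0$ the solution with data $\eps\varphi$ blows up in finite time.
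\end{theorem}

We do not know whether every explosive system has small solutions that blow up.

\subsection{A summary}
The systems \eqref{E:sys} fall into three groups.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
System&Limit flow&Small solutions\\
\hline
explosive&no exponential bound&(d) fails\\
power type&exponential growth&loss of a power $t^{O(\eps^2)}$\\
all others&polynomial bound&at most logarithmic loss\\
\hline
\end{tabular}
\end{center}

The main difficulty is that, under the decay \eqref{E:decay}, the usual energy estimate allows growth like $\exp(t^{C\eps^2})$. No fixed number of derivatives can compensate for it. We use the fact that the solution is analytic inside the light cone, although the data are not, and we estimate all powers of the Lorentz boost together. High powers are controlled by weights which increase in time. Low powers are controlled along each ray by the linearized limit flow, that is, by (c).

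Our weights are a variant of the decreasing radius of analyticity, which \cite{MSU3} attributes to Hayashi, Kaikina, and Naumkin. Here they must also depend on the ray, because analyticity is lost near the light cone. Hyperbolic coordinates and averaging are used as in \cite{Del,Su,MSU}. The two ways of bounding the flux produced by a weight come from \cite{DFX}.

In Section \ref{S:ODE} we analyze the limit ODE system. Section \ref{S:pre} contains preliminaries for the PDE, and Section \ref{S:asym} proves Theorem \ref{T:asym}. The proofs of Theorems \ref{T:class} and \ref{T:rate} and of Corollary \ref{C:conj} are completed in Section \ref{S:class}. Theorem \ref{T:blow} is proved in Section \ref{S:blow}.

\section{Classification of the limit ODE systems}\label{S:ODE}
The flow has the symmetries
\begin{equation}\label{E:sym}
\Phi_s(\kappa a)=\kappa\Phi_{|\kappa|^2s}(a)\quad(\kappa\in\C),\qquad \Phi_{-s}(a)=\ol{\Phi_s(\ol a)} .
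\end{equation}

\subsection{Reduction to a scalar equation}
For a solution $\alpha$ put
\[
X=\big(|\alpha_1|^2,\,2\Re(\ol{\alpha_1}\alpha_2),\,|\alpha_2|^2\big),\qquad I=\Im(\ol{\alpha_1}\alpha_2).
\]
Then $X$ lies in the cone $\Gamma=\{Q\ge0,\ X_1+X_3\ge0\}$ and $I^2=Q(X)$. Every such pair $(X,I)$ comes from some $\alpha$. Direct differentiation gives the identity $X'=I\,\tA X$ of \cite[Section 5.4]{MSU}. Differentiating $I^2=Q(X)$ gives $I'=Q(X,\tA X)$ where $I\neq0$, and hence everywhere, since both sides are polynomials in $\alpha,\ol\alpha$. With $\sigma(s)=\int_0^sI$ and $g(\sigma)=Q(e^{\sigma\tA}X(0))$, we obtain
\begin{equation}\label{E:newton}
X=e^{\sigma\tA}X(0),\qquad (\sigma')^2=g(\sigma),\qquad \sigma''=\tfrac12g'(\sigma).
\end{equation}
Replacing $\sigma$ by $-\sigma$ replaces $\tA$ by $-\tA$. When the spectrum of $B=\pm\tA$ is real, we denote it by $\mu_1\ge\mu_2\ge\mu_3$. Recall that $\mu_1+\mu_2+\mu_3=0$.

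\subsection{Explosive systems}
\begin{proposition}\label{P:expl}
If the system is explosive, then {\rm(b)} fails.
\end{proposition}
\begin{proof}
Suppose that some $X\in\R^3$ satisfies $Q(e^{\sigma B}X)\gtrsim|\sigma|^3$ as $\sigma\to+\infty$ or as $\sigma\to-\infty$. Start from $\pm e^{\sigma_0B}X\in\Gamma$, with $\sigma_0$ far in that direction and with the appropriate sign of $I$. By \eqref{E:newton}, the solution blows up in finite time. We find such an $X$ in all cases but one.

A timelike eigenvector with nonzero eigenvalue is such an $X$. If $B$ is nilpotent of rank two with kernel $\R v$, choose $X$ with $B^2X=v$. Then
\[
Q(e^{\sigma B}X)=\tfrac14Q(v)\sigma^4+Q(v,BX)\sigma^3+O(\sigma^2).
\]
This settles the case of timelike $v$. If $v$ is null and not tame, then $v^\perp$ differs from the invariant plane spanned by $v$ and $BX$. So $Q(v,BX)\ne0$, and this case is settled too.

It remains to consider (E2) with $\mu_1>0$ and eigenvector $v\in\Gamma$. If $v^\perp$ is not invariant, put $\mu=\mu_2$. If it is invariant, with $B$ acting as $b<0$ on $v^\perp/\R v$, put $\mu=-\mu_1-b$, so that $Q(v,B\,\cdot)=\mu Q(v,\cdot)$. In both cases $\mu$ is an eigenvalue and $\mu_1+\mu>0$.

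Suppose $\mu<\mu_1$. The generalized eigenspace of $\mu$ contains a vector $Y$ with $Q(v,e^{\sigma B}Y)=e^{\mu\sigma}$. Indeed, in the first case no eigenvector for $\mu$ lies in $v^\perp$. In the second case the nonzero functional $Q(v,\cdot)$ vanishes on the other generalized eigenspaces. Now $X=v+Y$ works, because
\[
Q(e^{\sigma B}X)=2e^{(\mu_1+\mu)\sigma}+O(\sigma^2e^{2\mu\sigma})\qquad(\sigma\to\infty).
\]

Suppose $\mu=\mu_1$. The generalized eigenspace of $\mu_1$ is a plane containing $v$ and different from $v^\perp$. Hence it contains a null vector $Y$ with $Q(v,Y)=1/2$, and $BY=\mu_1Y+cv$ for some $c$. For $X=v+rY\in\Gamma$ with $0<r<1$ we have
\[
e^{\sigma B}X=e^{\mu_1\sigma}\big((1+cr\sigma)v+rY\big),\qquad g(\sigma)=r(1+cr\sigma)e^{2\mu_1\sigma}.
\]
If $c\ge0$, there is blow-up. If $c<0$, then $\sigma$ reaches $1/(2|c|r)$ at a time $s\lesssim r^{-1/2}$, and at that time $|\alpha|^2\gtrsim e^{\mu_1/(2|c|r)}$. Letting $r\to0$ contradicts (b).
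\end{proof}

\begin{example}\label{X:super}
The last case occurs for $F=(u_1^2u_2,\,u_1^3-u_1u_2^2)$. Here
\[
g(\sigma)=e^{2\sigma}X_1(0)\big(X_3(0)-3\sigma X_1(0)\big)-\tfrac14e^{-4\sigma}X_2(0)^2
\]
is bounded above on $\R$. So all solutions to \eqref{E:ODE} are global, although the system is explosive.
\end{example}

\subsection{Non-explosive systems}
\begin{proposition}\label{P:non}
Suppose that the system is not explosive. Then the flow is global and, uniformly for $|\alpha(0)|=1$,
\begin{equation}\label{E:key}
|g''|\lesssim1+g+|g'|\ \text{ at }\sigma(s),\qquad \|e^{\pm\sigma(s)\tA}\|\lesssim e^{C|s|}.
\end{equation}
If the system is not of power type, then $|\alpha(s)|\lesssim(1+|s|)^\gamma$ for some $\gamma$. If it is of power type, there are $c>0$ and a nonempty open set $O\subset\C^2$ such that $|\Phi_s(a)|\ge ce^{cs}$ for $a\in O$ and $s\ge0$.
\end{proposition}
\begin{proof}
We treat the two signs of $\sigma$ separately. Thus we fix $B=\pm\tA$ and consider $X(\sigma)=e^{\sigma B}X(0)$ and $g=Q(X)$ on the interval $J\subset[0,\infty)$ of values attained by $\pm\sigma(s)$. There $X(\sigma)\in\Gamma$. If $X$ is uniformly bounded on $J$, then so are $g$ and $g''$, and $\sigma\lesssim|s|$; this gives all the upper bounds.

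\emph{Case 1: $B$ has nonreal eigenvalues.} If the real eigenvalue is zero, then $e^{\sigma B}$ is bounded. Otherwise its eigenvector $v$ is not timelike, so there is a nonzero $Y\in v^\perp\cap\Gamma$. The function $Q(Y,X(\sigma))$ is nonnegative on $J$. It has the form $ce^{\mu\sigma}\cos(\omega\sigma+\theta)$, where $\mu\pm i\omega$ are the nonreal eigenvalues, and $c\ne0$ unless $X(0)\in\R v$. So either $|J|\le\pi/|\omega|$, or $g\equiv0$ and $J=\{0\}$. Thus $X$ is uniformly bounded.

From now on the spectrum is real.

\emph{Case 2: $\rank B\le1$, or $B$ is nilpotent of rank two with a tame null eigenvector $v$.} In the first situation $B^2=0$. In the second the ranges of $B$ and $B^2$ are $v^\perp$ and $\R v$. In both, $g$ is a polynomial of degree at most two with bounded coefficients. Hence $\sigma\lesssim e^{C|s|}$, and \eqref{E:key} follows because $e^{\sigma B}$ is a polynomial. If the coefficient of $\sigma^2$ is nonpositive, then $\sigma\lesssim1+s^2$. This coefficient is $Q(BX(0))$ in the first situation. In the second we may assume \eqref{E:flag} and $\la_2=\la_7=0$, and then it is
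\[
-\tfrac34(\la_6-\la_1)(\la_6-3\la_1)X_1(0)^2 .
\]
So it is positive for some $X(0)$ exactly for the nilpotent systems of power type.

For the other cases, let $E=\R^3$ if $B$ is nilpotent. Otherwise let $E$ be the sum of the generalized eigenspaces of the positive eigenvalues. In the latter situation $0$ is at most a simple eigenvalue. Hence $X(\sigma)=X_E(\sigma)+O(1)$ for $\sigma\ge0$, where $X_E$ is the spectral projection onto $E$.

\emph{Case 3: all eigenvectors in $E$ are spacelike.} For $Y\in E\setminus\{0\}$ the direction of $e^{\sigma B}Y$ tends to that of an eigenvector. By compactness there are $L,c>0$ such that
\[
\min_{0\le\sigma\le L}Q(e^{\sigma B}Y)\le-c|Y|^2\qquad(Y\in E).
\]
Since $Q(X)\ge0$ on $J$, we get $|X_E(\sigma)|\lesssim1$ whenever $[\sigma,\sigma+L]\subset J$. Thus $X$ is uniformly bounded on $J$.

\emph{Case 4: $\mu_1>0$ has a null eigenvector $v$.} It is tame. Let $b\ge0$ be the number by which $B$ acts on $v^\perp/\R v$. The remaining eigenvalue $-\mu_1-b$ has an eigenvector $v_3\notin v^\perp$. Pick $w\in v^\perp\setminus\R v$; it is spacelike, and if $b=0$ we take $w\in\ker B$. Write $X=x_1v+x_2w+x_3v_3$. Then $x_2=c_2e^{b\sigma}$, $x_3=c_3e^{-(\mu_1+b)\sigma}$, and $x_1=O((1+\sigma)e^{\mu_1\sigma})$, with $x_1=c_1e^{\mu_1\sigma}$ if $b=0$. Therefore
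\[
g=Q(w)x_2^2+r,\qquad |r|+|r''|\lesssim e^{-b\sigma/2}.
\]
Since $g\ge0$ and $Q(w)<0$, we have $g+|g''|\lesssim e^{-b\sigma/2}$ on $J$. This gives $\sigma\lesssim|s|$ and \eqref{E:key}. If $b>0$, it gives $\sigma\lesssim\log(2+|s|)$. The case $b=0$ corresponds exactly to \eqref{E:flag} with $\la_2=\la_7\ne0$. In that case $g(\sigma)\to Q(w)c_2^2+2Q(v,v_3)c_1c_3$ as $\sigma\to\infty$, and this limit is positive for suitable $c_j$.

\emph{Case 5: none of the above.} Since the system is not explosive, $\mu_1>\mu_2>0$, the eigenvector $v_1$ is spacelike, and $v_2$ is null. Write $X=\sum x_jv_j$ with $x_j=c_je^{\mu_j\sigma}$. Then
\[
g=y_1+y_2+r,\qquad y_1=Q(v_1)x_1^2\le0,\qquad y_2=2Q(v_1,v_2)x_1x_2 .
\]
Here $r,r',r''=O(e^{-\mu_2\sigma})$, because $\mu_j+\mu_3\le-\mu_2$. We have $g'=2\mu_1y_1+(\mu_1+\mu_2)y_2+r'$. Hence $|y_1|+|y_2|\lesssim1+g+|g'|$, which gives the first bound in \eqref{E:key}.

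Let $\sigma_*\in[0,\infty]$ be the first $\sigma\ge0$ with $|y_2|\ge1$. For $\sigma\le\sigma_*/2$ we have $g\lesssim e^{-\mu_2\sigma}$, so $\min(\sigma,\sigma_*/2)\lesssim\log(2+|s|)$ along the solution. If $\sigma\in J$ and $\sigma\ge\sigma_*$, then $g\ge0$ implies $|y_1|\lesssim|y_2|$, and so $|c_1|e^{(\mu_1-\mu_2)\sigma}\lesssim1$. On the other hand, $|c_1|e^{(\mu_1+\mu_2)\sigma_*}\gtrsim1$. Thus $\sigma\lesssim1+\sigma_*$ on $J$. We conclude that $\sigma\lesssim\log(2+|s|)$.

This proves the upper bounds, and hence global existence. For a system of power type, take $X$ for which the leading coefficient in Case 2, or the limit in Case 4, is positive. Replace it by $\pm e^{\sigma_0B}X\in\Gamma$ with $\sigma_0$ large. For all nearby initial vectors and all $\sigma\ge0$ we then have $g\gtrsim1+\sigma^2$ in Case 2, while $g\gtrsim1$ and $|X(\sigma)|\gtrsim e^{\mu_1\sigma}$ in Case 4. With the appropriate sign of $I$, \eqref{E:newton} gives exponential growth in $s$.
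\end{proof}

\subsection{The derivative of the flow}
\begin{proposition}\label{P:der}
Condition {\rm(a)} implies {\rm(c)}.
\end{proposition}
\begin{proof}
We use the following fact twice. Let $Y'=MY$ and $W'=MW+f$ in a real Euclidean space, with $Y\neq0$. Write $W=\theta Y+W_\perp$ with $W_\perp\perp Y$. Differentiating $\theta=Y\cdot W/|Y|^2$ gives
\begin{equation}\label{E:proj}
|\theta'|\le\big(2\|M\||W_\perp|+|f|\big)/|Y| .
\end{equation}

By \eqref{E:sym} we may assume $|a|=1$ and $0\le s\le S$. Let $\Lambda$ stand for any bound of the form $Ce^{CS}$. A dot denotes the derivative with respect to $a$ in a unit direction; $\dot g$ is taken at fixed $\sigma$. By \eqref{E:key}, the quantities $|\alpha|^{\pm1}$, $g''$, $\dot g$, $\dot g'$ are $O(\Lambda)$ along the solution. By \eqref{E:newton}, $Y=(\sigma',\sigma'')$ and $W=(\dot\sigma,\dot\sigma')$ satisfy the equations above with
\[
M=\begin{pmatrix}0&1\\ g''/2&0\end{pmatrix},\qquad f=(0,\dot g'/2),\qquad\text{and}\qquad \det(Y,W)=\dot g/2 .
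\]
By \eqref{E:key}, $\|M\|\lesssim1$ whenever $|Y|\le1$. If $|Y|\le1$ on $[0,S]$, Gronwall's inequality gives $W=O(\Lambda)$. Otherwise the same bound on $M$ gives $|Y|\ge e^{-CS}$ on $[0,S]$. Then $|W_\perp|=|\det(Y,W)|/|Y|=O(\Lambda)$, and \eqref{E:proj} again gives $W=O(\Lambda)$.

Consequently $\dot X$ and $\dot I$ are $O(\Lambda)$; that is, the matrix $\dot\alpha\alpha^*+\alpha\dot\alpha^*$ is $O(\Lambda)$. Its norm is comparable to $|\alpha||\dot\alpha_\perp|$, where $\dot\alpha_\perp$ is the part of $\dot\alpha$ orthogonal to $i\alpha$ in $\R^4$. Hence $\dot\alpha_\perp=O(\Lambda)$. Both $i\alpha$ and $\dot\alpha$ solve the linearization of \eqref{E:ODE}. So \eqref{E:proj} with $Y=i\alpha$ yields $\dot\alpha=O(\Lambda)$.
\end{proof}

\section{Preliminaries for the large time behavior}\label{S:pre}
In this section and the next, $n$ is arbitrary. Constants may depend on $F$ and $R$. Condition (c) is not used before Subsection \ref{SS:avg}.

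\subsection{The solution near the light cone}
We use the standard local theory. There is a unique maximal solution in $C(H^8)\cap C^1(H^7)$. It is supported in $|x|\le|t|+R$, and it can be continued as long as it is bounded. It agrees with any continuous solution with the same data on a domain of determinacy. For small $\eps$ it exists on $[-1,R+2]$ with norm $O(\eps)$.

Put $p=t+x-R$ and $q=t-x-R$. The equation becomes $4\pt_p\pt_qu+u=F(u)$. Let
\[
\Pi=\{P\in\C:(\Im P)^2<1+\Re P\}.
\]
This is a convex neighborhood of $[0,\infty)$. We write $\langle P\rangle=(1+|P|^2)^{1/2}$.

\begin{lemma}\label{L:strip}
For small $\eps$, the solution extends to $\{p\ge0,\ -2R\le q\le3\}$. For each such $q$ it extends holomorphically in $p$ to $\Pi$, and $|u(P,q)|\lesssim\eps\langle P\rangle^{-7/2}$. The same holds with $p$ and $q$ interchanged.
\end{lemma}
\begin{proof}
Let $Y^j$ be the space of functions $f(q)$ which vanish for $q<-2R$, with norm $\|e^{-q}f\|_{H^j(\R)}$. The energy identities for the derivatives of $u$ of order at most $7$ bound their fluxes through the line $p=0$. Hence $u(0,\cdot)$ agrees on $[-2R,3]$ with a function $h$ satisfying $\|h\|_{Y^8}\lesssim\eps$.

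The operator $\mathcal Kf=\int_{-2R}^qf$ acts on $e^{-q}f$ as the Fourier multiplier $1/\zeta$, where $\zeta=1+i\eta$. For $P\in\Pi$,
\[
\Re\frac P\zeta=\frac{\Re P+\eta\Im P}{|\zeta|^2}\ge\frac{\Re P}{2|\zeta|^2}-\frac12 .
\]
Therefore $S(P)=e^{-P\mathcal K/4}$ satisfies $\|S(P)f\|_{Y^j}\lesssim\langle P\rangle^{-l/2}\|f\|_{Y^{j+l}}$ on $\Pi$.

Take a smooth $\chi(q)$ equal to $1$ for $q\le3$ and to $0$ for $q\ge4$. Consider
\[
u(P)=S(P)h+\frac P4\int_0^1S((1-\theta)P)\,\mathcal K\big[\chi F(u(\theta P))\big]\,d\theta
\]
for holomorphic $u:\Pi\to Y^8$, with the norm
\[
\|u\|=\sup_\Pi\big(\|u(P)\|_{Y^8}+\langle P\rangle^{7/2}\|u(P)\|_{Y^1}\big).
\]
For $j=1,8$ we have $\|\chi F(u)\|_{Y^j}\lesssim\|u\|_{Y^1}^2\|u\|_{Y^j}$. So the integral term is bounded in $Y^8$ by
\[
C\|u\|^3|P|\int_0^1\langle\theta P\rangle^{-7}d\theta\lesssim\|u\|^3 .
\]
In $Y^1$, the part $\theta\le1/2$ gains the factor $\langle P\rangle^{-7/2}$ from $S$, and the part $\theta\ge1/2$ is $O(\|u\|^3\langle P\rangle^{1-21/2})$. Differences are estimated in the same way, so there is a fixed point of norm $O(\eps)$. For $P\ge0$ and $q\le3$ it solves the Goursat problem with the values of $u$ on $p=0$ and on $q=-2R$. By uniqueness it extends $u$.
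\end{proof}

\subsection{Hyperbolic coordinates}
In the cone $p,q>0$ we put $p=\tau e^z$, $q=\tau e^{-z}$, and $u=\tau^{-1/2}U$. Thus $t=R+\tau\cosh z$, $x=\tau\sinh z$, and
\begin{equation}\label{E:U}
\mathcal LU=\tau^{-1}F(U)+\tau^{-2}\pt_z^2U,\qquad \mathcal L=\pt_\tau^2+1+\frac1{4\tau^2}.
\end{equation}

\begin{proposition}\label{P:init}
For small $\eps$, the solution extends analytically to $0<\tau<\sqrt2$. At $\tau=1$ we have, for all $k\ge0$,
\[
|\pt_z^kU|+|\pt_z^{k+1}U|+|\pt_\tau\pt_z^kU|\le\eps\,C^{k+1}k!\;e^{(\frac{k+1}2-\frac{13}4)|z|}.
\]
\end{proposition}
\begin{proof}
On $\{(P,P')\in\Pi^2:|PP'|<2\}$ consider
\[
u(P,P')=u(P,0)+u(0,P')-u(0,0)+\frac{PP'}4\int_0^1\!\!\int_0^1(F(u)-u)(\theta P,\theta'P')\,d\theta\,d\theta',
\]
where the first three terms are given by Lemma \ref{L:strip}. Since $|PP'|/4<1/2$, the contraction principle gives a holomorphic solution of size $O(\eps)$. For $P,P'\ge0$ it solves the Goursat problem for $u$.

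Let $pq=1$ and, by symmetry, $p=e^z\ge1$. The function $f(\theta)=u(pe^{\theta_1},qe^{\theta_2})$ is holomorphic and $O(\eps)$ in the ball $|\theta|<r=cp^{-1/2}$ of $\C^2$. By Lemma \ref{L:strip}, it is $O(\eps p^{-7/2})$ for real $\theta$. Apply the two-constants theorem in the upper half of the unit disc to
\[
\zeta\mapsto f\Big(\Re\theta+\zeta\,\frac{r\Im\theta}{2|\Im\theta|}\Big).
\]
The harmonic measure of the diameter exceeds $13/14$ near $\zeta=0$. We obtain $|f(\theta)|\lesssim\eps p^{-13/4}$ for $|\theta|\le c'r$. Since $\pt_z=\pt_{\theta_1}-\pt_{\theta_2}$ and $\tau\pt_\tau=\pt_{\theta_1}+\pt_{\theta_2}$, Cauchy's estimates complete the proof.
\end{proof}

\subsection{Reduction to the limit ODE system}\label{SS:avg}
Suppose that $U(\tau)$ solves $\mathcal LU=\tau^{-1}F(U)+f$. Put $\alpha=\frac12(U-iU')e^{-i\tau}$, so that $U=2\Re(\alpha e^{i\tau})$. Then
\[
\alpha'=\tau^{-1}\mathcal N(\tau,\alpha)+O(|f|+\tau^{-2}|\alpha|),\qquad \mathcal N(\tau,\alpha)=-\tfrac i2e^{-i\tau}F\big(2\Re(\alpha e^{i\tau})\big).
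\]
The mean of $\mathcal N$ in $\tau$ is $N$. So $N_1(\tau,\alpha)=\int_0^\tau(\mathcal N(\theta,\alpha)-N(\alpha))\,d\theta$ is periodic in $\tau$ and cubic in $\alpha$. Put $\beta=\alpha-\tau^{-1}N_1(\tau,\alpha)$. As long as $|\alpha|^2/\tau$ is small, we have $|\beta|\sim|\alpha|$ and
\begin{equation}\label{E:beta}
\beta'=\tau^{-1}N(\beta)+O\big(|f|+\tau^{-2}(|\alpha|+|\alpha|^5)\big).
\end{equation}

\begin{lemma}\label{L:avg}
Assume {\rm(c)} and let $0<\nu<1$. Let $U$ be as above on $[1,T)$, $T\le\infty$, with
\[
|U(1)|+|U'(1)|+\int_1^T\tau^\nu|f|\,d\tau\le\rho .
\]
If $\rho\le\rho_0(\nu)$, there is $a\in\C^n$, independent of $\nu$, such that
\begin{equation}\label{E:avg}
|a|\lesssim\rho,\qquad|\alpha(\tau)|\lesssim\rho\tau^{C\rho^2},\qquad|\alpha(\tau)-\Phi_{\log\tau}(a)|\lesssim\rho\tau^{-\nu+C\rho^2}.
\end{equation}
Further, if $\mathcal LV=\tau^{-1}F'(U)V+G$ and $1\le\tau_0\le\tau<T$, then
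\begin{equation}\label{E:lin}
|V(\tau)|\lesssim\tau^{C\rho^2}\Big(|V(\tau_0)|+|V'(\tau_0)|+\int_{\tau_0}^\tau|G|\Big).
\end{equation}
The constants do not depend on $T$.
\end{lemma}
\begin{proof}
Up to a linear change of variables, $\mathcal N(\tau,\cdot)$ is the field $(U,U')\mapsto(0,F(U))$. So it is divergence free, and so is $N$. Hence $\det D\Phi_s=1$, and (c) gives
\[
\|D\Phi_s(a)^{\pm1}\|\lesssim e^{C|a|^2|s|},\qquad|\Phi_s(a)|\lesssim|a|e^{C|a|^2|s|}.
\]
Put $\tilde a(\tau)=\Phi_{-\log\tau}(\beta(\tau))$. As long as $|\tilde a|$ stays below a small constant depending on $\nu$, the ratio $|\alpha|^2/\tau$ stays small, and \eqref{E:beta} gives
\[
|\tilde a'|\lesssim\tau^{C|\tilde a|^2}\big(|f|+\tau^{-2}|\tilde a|\big).
\]
By Gronwall's inequality and continuity, $|\tilde a|\lesssim\rho$ on $[1,T)$. Thus $a=\lim_{\tau\to T}\tilde a(\tau)$ exists and $|\tilde a(\tau)-a|\lesssim\rho\tau^{-\nu+C\rho^2}$. Applying $\Phi_{\log\tau}$ proves \eqref{E:avg}.

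Next, put
\[
\omega=\big(1-\tau^{-1}D_\alpha N_1(\tau,\alpha)\big)\big[\tfrac12(V-iV')e^{-i\tau}\big],
\]
so that $|\omega|\sim|V|+|V'|$. The cancellation which gave \eqref{E:beta}, together with \eqref{E:avg}, gives
\[
\omega'=\tau^{-1}DN\big(\Phi_{\log\tau}(a)\big)\omega+O\big(\tau^{C\rho^2}(\tau^{-1-\nu}+\tau^{-1}|f|)|\omega|+|G|\big).
\]
The coefficient of $|\omega|$ remains integrable after multiplication by another factor $\tau^{C\rho^2}$. Gronwall's inequality for $D\Phi_{\log\tau}(a)^{-1}\omega$ yields \eqref{E:lin}.
\end{proof}

\section{Proof of Theorem \ref{T:asym}}\label{S:asym}
Fix $0<d<1/100$, small compared with $\delta$. Constants may now depend on $d$, but never on the order $k$ of differentiation.

\subsection{The weights}
For $k\ge1$ and $\tau\ge1$ put
\[
m_k=\min\big\{k^6e^{2|z|},\ (\tau e^{|z|})^{1/2}\big\},\qquad
b_k=(k!)^2\,\tau^{d+6d(k-1)}\min\{1,\tau e^{-|z|}\}\,m_k^{(k-3)_+}.
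\]
Since $1\le m_k\le m_{k+1}\le(1+1/k)^6m_k$, we have
\begin{equation}\label{E:ratio}
(k+1)^2\le b_{k+1}/b_k\lesssim k^2\tau^{6d}m_k .
\end{equation}
Almost everywhere, $\tau\pt_\tau\log b_k\ge dk$ and $|\pt_z\log b_k|\le2k$.

Let $\Omega_k$ be the set where $k^6e^{2|z|}<(\tau e^{|z|})^{1/2}$. The logarithms of $\tau e^{|z|}$ and of $\min\{1,\tau e^{-|z|}\}$ satisfy $\tau\pt_\tau\phi=|\pt_z\phi|$. Hence
\begin{equation}\label{E:mono}
\tau\pt_\tau\log b_k-|\pt_z\log b_k|\ge dk\qquad\text{outside }\Omega_k .
\end{equation}
On $\Omega_k$ we have $e^{|z|/2}<\tau^{1/6}k^{-2}$, so $m_k<\tau^{2/3}k^{-2}$. Therefore
\begin{equation}\label{E:slow}
k<\tau^{1/12},\qquad b_{k+1}/b_k\lesssim\tau^{2/3+6d}\qquad\text{on }\Omega_k .
\end{equation}

The derivative $V_k=\pt_z^kU$ solves
\begin{equation}\label{E:Vk}
\mathcal LV_k=\tau^{-2}\pt_z^2V_k+\tau^{-1}\big(F'(U)V_k+R_k\big),\qquad R_k=\pt_z^kF(U)-F'(U)V_k .
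\end{equation}
Define
\[
e_k=|\pt_\tau V_k|^2+\Big(1+\frac1{4\tau^2}\Big)|V_k|^2+\frac{|\pt_zV_k|^2}{\tau^2},\qquad E_k(\tau)^2=\int_\R e_k\,b_k^{-2}\,dz .
\]
Since $m_k=e^{|z|/2}$ at $\tau=1$, Proposition \ref{P:init} gives $\sup_kE_k(1)\lesssim\eps$.

\subsection{Global existence and global bounds}
\begin{proposition}\label{P:global}
For small $\eps$, $U$ exists for all $\tau\ge1$ and $\sup_{k,\tau}E_k(\tau)\lesssim\eps$.
\end{proposition}
\begin{proof}
Equation \eqref{E:U} has a smooth solution on a maximal interval $[1,T_*)$, and it is unbounded if $T_*<\infty$. Each $E_k$ is finite and continuous on this interval. This follows from the usual energy estimate by induction on $k$, since \eqref{E:Vk} is linear in $V_k$ and $b_k$ is comparable to $e^{((k-3)_+/2-1)|z|}$ for bounded $\tau$ and $k$.

Fix $T<T_*$ and an integer $\bar k\ge T+3$, and put $\mathcal E=\max_{k\le\bar k}E_k$. Assume that $\mathcal E\le M\eps$ on $[1,T']\subset[1,T]$. We show that $\mathcal E\le M\eps/2$ there, provided $M$ is large and $\eps$ is small, independently of $T$ and $\bar k$.

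\emph{Step 1: pointwise bounds.} Integrate the $z$-derivative of $(|V_j|^2+|\pt_\tau V_j|^2)/(b_jb_{j+1})$. By $|\pt_z\log(b_jb_{j+1})|\lesssim j$ and the lower bound in \eqref{E:ratio},
\begin{equation}\label{E:pt}
|V_j|+|\pt_\tau V_j|\lesssim M\eps\,(b_jb_{j+1})^{1/2}\qquad(1\le j<\bar k).
\end{equation}
In particular $f=\tau^{-2}V_2$ is $O(M\eps\tau^{-2+10d}\min\{1,\tau e^{-|z|}\})$. So Lemma \ref{L:avg} applies for each $z$ with
\begin{equation}\label{E:rho}
\rho=CM\eps e^{-\theta|z|}\qquad\text{whenever }\theta\ge0,\ \nu+\theta\le1-11d .
\end{equation}
Taking $(\nu,\theta)=(1/4,1/2)$, we get for small $\eps$
\begin{equation}\label{E:U0}
|U|^2\lesssim_M\eps^2\tau^{d/4}e^{-|z|}.
\end{equation}

\emph{Step 2: the term $R_k$.} We claim that
\begin{equation}\label{E:Rk}
\|R_k/b_k\|_{L^2}\lesssim_M\eps^3\tau^{-d}\qquad(k\le\bar k).
\end{equation}
By Leibniz' rule, $|R_k|\lesssim\sum\frac{k!}{i!j!l!}|V_i||V_j||V_l|$. The sum is over $i\le j\le l$ with $i+j+l=k$ and $j\ge1$. We estimate $V_l/b_l$ in $L^2$. The other two factors are estimated by \eqref{E:pt}, or by $|U|\lesssim_M\eps\tau^d$ if $i=0$. We then compare the product of the weights with $b_k$.

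All the $m$'s which occur are at most $m_k$. Their total exponent is zero if $l\le2$, and at most $i+j+l-3$ if $l\ge3$. So it is at most $(k-3)_+$. The factor $\min\{1,\tau e^{-|z|}\}$ of $b_k$ is supplied by $b_l$. The power of $\tau$ in the quotient is $2d-3d$ if $i=0$, and $2d-6d$ if $i\ge1$. The factorials contribute
\[
(i+1)(j+1)\frac{i!\,j!\,l!}{k!}=(i+1)(j+1)\binom kj^{-1}\binom{k-j}i^{-1}\le(i+1)(j+1)2^{-i-j},
\]
because $k\ge2j$ and $k-j\ge2i$. Summation gives \eqref{E:Rk}.

\emph{Step 3: low orders in the central region.} Let $J_\tau=\{|z|<\frac d4\log\tau\}$. We claim that
\begin{equation}\label{E:low}
\|(V_k/b_k)(\tau)\|_{L^2(J_\tau)}\lesssim_M\eps\tau^{-d/2}\qquad\text{if }k<\tau^{d/4}.
\end{equation}
For such $k$ we have $k+2\le\bar k$. For $z\in J_\tau$ and $\sqrt\tau\le r\le\tau$, \eqref{E:ratio} gives
\[
(b_{k+2}/b_k)(r,z)\lesssim\big(k^8e^{2|z|}r^{6d}\big)^2\le\tau^{5d}r^{12d}\le r^{22d}.
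\]
Moreover, $b_k(r,z)\le(r/\tau)^db_k(\tau,z)$. Apply \eqref{E:lin} to \eqref{E:Vk} for each $z\in J_\tau$, with $\tau_0=\sqrt\tau$ and $G(r)=r^{-2}V_{k+2}+r^{-1}R_k$. By Minkowski's inequality and \eqref{E:Rk}, the left side of \eqref{E:low} is at most
\[
C_M\eps\,\tau^{C_M\eps^2}\Big(\tau^{-d/2}+\int_{\sqrt\tau}^\tau(r/\tau)^d\big(r^{-2+22d}+r^{-1-d}\big)\,dr\Big)\lesssim_M\eps\tau^{-d/2+C_M\eps^2}.
\]
To remove the last loss, repeat the argument with $\tau_0=\tau^{1/4}$. Then $r^{22d}$ becomes $r^{32d}$, and the first term $\tau^{-d/2}$ becomes $\tau^{-3d/4}$. The integral is still $O(\tau^{-d}\log\tau)$, since $33d<1$. This proves \eqref{E:low} for small $\eps$.

\emph{Step 4: the energy estimate.} Multiply \eqref{E:Vk} by $2b_k^{-2}\pt_\tau V_k$ and integrate by parts:
\begin{align*}
\frac{d}{d\tau}E_k^2\le\int\Big\{&-2(\pt_\tau\log b_k)e_k+\frac4{\tau^2}|\pt_z\log b_k||\pt_\tau V_k||\pt_zV_k|\\
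&+\frac C\tau|\pt_\tau V_k|\big(|U|^2|V_k|+|R_k|\big)\Big\}b_k^{-2}\,dz .
\end{align*}
Outside $\Omega_k$, the sum of the first two terms is at most $-2dk\tau^{-1}e_k$. This follows from \eqref{E:mono} and $2\tau^{-1}|\pt_\tau V_k||\pt_zV_k|\le e_k$. On $\Omega_k$ the first term alone has this bound. There \eqref{E:slow} implies $k<\bar k$, and the second term contributes at most
\[
Ck\tau^{-2+2/3+6d}E_kE_{k+1}\le C\tau^{-9/8}\mathcal E^2,
\]
with $C$ independent of $M$.

Consider the term containing $|U|^2$. Where $\tau^{d/4}e^{-|z|}\le k$, it is absorbed by $-2dk\tau^{-1}e_k$ for small $\eps$, by \eqref{E:U0}. Elsewhere $k<\tau^{d/4}$ and $z\in J_\tau$. There \eqref{E:U0} and \eqref{E:low} bound its contribution by $C_M\eps^4\tau^{-1-d/4}$. Together with \eqref{E:Rk}, this gives
\[
\frac d{d\tau}E_k^2\le C\tau^{-9/8}\mathcal E^2+C_M\eps^4\tau^{-1-d/4}\qquad(k\le\bar k).
\]
By Gronwall's inequality, $\mathcal E^2\le C_0\eps^2+C_M\eps^4$ with $C_0$ independent of $M$. Choose $M^2=8C_0$ and then $\eps$ small. This closes the bootstrap. Since $T$ and $\bar k$ are arbitrary, \eqref{E:U0} holds on $[1,T_*)$. Hence $T_*=\infty$, and the proposition follows.
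\end{proof}

\subsection{Asymptotic behavior}
We use \eqref{E:avg} and \eqref{E:rho} with $(\nu,\theta)=(d,1-12d)$ and $(1-11d,0)$, and \eqref{E:pt} with $j=1$. We obtain $a(z)$ such that
\begin{equation}\label{E:fin}
\begin{gathered}
|a(z)|+\tau^{-C\eps^2}|\alpha(\tau,z)|\lesssim\eps e^{-(1-12d)|z|},\\
|\alpha(\tau,z)-\Phi_{\log\tau}(a(z))|\lesssim\eps\tau^{-1+12d},\qquad|\pt_z\alpha|\lesssim\eps\tau^{4d}.
\end{gathered}
\end{equation}
The function $a$ is continuous, being a uniform limit of continuous functions.

For $\tau\ge1$ we have $t\sim\tau e^{|z|}$, so
\begin{equation}\label{E:ubd}
|u|\lesssim\eps t^{-1/2+C\eps^2}e^{-(1/2-12d)|z|}.
\end{equation}
At all other points $\min(p,q)\le1$, and Lemma \ref{L:strip} and the local theory give $|u|\lesssim\eps(1+t)^{-7/2}$. Hence the $H^8$ solution is global and \eqref{E:decay} holds.

It remains to move the vertex of the coordinates to the origin. For $|x|<t$ put $\zeta=\tanh^{-1}y$ and $w=e^{|\zeta|}\sim t/\varrho\sim(1-y^2)^{-1/2}$. Define
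\[
\mathfrak a(y)=e^{-iR\cosh\zeta}a(\zeta).
\]
Let $t$ be large. Suppose first that $w\ge t^{1/3}$. By \eqref{E:fin}, \eqref{E:ubd}, and $|z|\ge|\zeta|$, both $u$ and the main term in the theorem are $O(\eps t^{-2/3+Cd})$. Suppose next that $w\le t^{1/3}$. Since $p=\varrho e^\zeta-R$ and $q=\varrho e^{-\zeta}-R$,
\[
\tau=\varrho-R\cosh\zeta+O(w^2/\varrho),\qquad|z-\zeta|+|\log(\tau/\varrho)|\lesssim w/\varrho .
\]
Then \eqref{E:fin} gives
\[
\alpha(\tau,z)=\Phi_{\log\varrho}(a(\zeta))+O(\eps t^{Cd}w/\varrho),\qquad|\alpha(\tau,z)|\lesssim\eps t^{Cd}/w .
\]
Insert this into $u=2\tau^{-1/2}\Re(e^{i\tau}\alpha)$ and use \eqref{E:sym}. We obtain the asserted formula with the remainder
\[
O(\eps t^{Cd}w\varrho^{-3/2})=O(\eps t^{-3/2+Cd}w^{5/2}).
\]
Finally, $t^{-3/2}w^{5/2}\le t^{-2/3}$ if and only if $w\le t^{1/3}$. So both remainder bounds hold in both regions. \qed

\section{Proofs of the classification theorems}\label{S:class}
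\subsection{Realization of solutions to the limit ODE system}
Let $\varphi=(\varphi_0,\varphi_1)\in\mathcal D_R$ be smooth and of norm at most one. Let $U^\eps$ and $\alpha^\eps$ correspond to the data $\eps\varphi$, and put
\[
a_\varphi=\frac{e^{i(R+\pi/4)}}{2\sqrt{2\pi}}\int_\R(\varphi_0-i\varphi_1)\,dx .
\]
The vectors $a_\varphi$ fill a neighborhood of $0$ in $\C^2$.

\begin{lemma}\label{L:first}
Assume {\rm(d)} and fix $S>0$. Then $\|U^\eps\|_{H^3_z}+\|\pt_\tau U^\eps\|_{H^3_z}\lesssim_S\eps$ for $1\le\tau\le e^{S/\eps^2}$. Moreover, $\eps^{-1}\alpha^\eps(1/\eps,0)\to a_\varphi$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Since $t\ge\tau$, (d) gives $|U^\eps|\le C\eps\tau^{C\eps^2}$. The first claim follows from the unweighted energy estimate for \eqref{E:U}, Proposition \ref{P:init}, and $\|F(U)\|_{H^3}\lesssim\|U\|_{L^\infty}^2\|U\|_{H^3}$.

Let $U^0$ and $\alpha^0$ correspond to the free solution with data $\varphi$. Near $\tau=1$, the functions $U^\eps/\eps$ are locally uniformly analytic and converge locally uniformly to $U^0$. By the decay in Proposition \ref{P:init}, their Cauchy data at $\tau=1$ converge in $H^2\times H^1$. The energy estimate then gives
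\[
\|\eps^{-1}\alpha^\eps-\alpha^0\|_{H^1_z}\lesssim o(1)+\eps^2\log(1/\eps)\qquad\text{at }\tau=1/\eps .
\]
Since $\pt_\tau\alpha^0(\tau,0)=O(\tau^{-2})$, the function $\alpha^0(\tau,0)$ has a limit. The stationary phase formula for the free solution at $x=0$, $t=\tau+R$ shows that the limit is $a_\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{T:class}}
Proposition \ref{P:der}, Theorem \ref{T:asym}, and Proposition \ref{P:expl} give (a)$\Rightarrow$(c)$\Rightarrow$(d) and (b)$\Rightarrow$(a). We prove (d)$\Rightarrow$(b).

Put $Y^\eps(s)=\eps^{-1}\beta^\eps(e^{s/\eps^2},0)$ for $s_\eps:=\eps^2\log(1/\eps)\le s\le S$. By Lemma \ref{L:first} and \eqref{E:beta}, $Y^\eps$ is bounded and
\[
Y^\eps(s)=a_\varphi+\int_{s_\eps}^sN(Y^\eps)+o(1)
\]
uniformly as $\eps\to0$. By compactness and uniqueness, $\Phi_s(a_\varphi)$ exists on $[0,S]$ and is the limit of $Y^\eps(s)$.

For the corresponding $\tau$, the function $\alpha^\eps(\cdot,0)$ varies by $o(\eps)$ on $[\tau,\tau+2\pi]$. Hence
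\[
|\alpha^\eps(\tau,0)|\lesssim\max_{[\tau,\tau+2\pi]}|U^\eps(\cdot,0)|+o(\eps).
\]
It follows that $|\Phi_s(a_\varphi)|\le Ce^{Cs}$, with $C$ independent of $S$ and $\varphi$. Now \eqref{E:sym} gives (b). \qed

\subsection{Proof of Theorem \ref{T:rate}}
(1) By Proposition \ref{P:non} and \eqref{E:sym}, $|\Phi_s(a)|\lesssim|a|(1+|a|^2|s|)^\gamma$. Then \eqref{E:avg} and \eqref{E:rho} with $(\nu,\theta)=(1/4,1/2)$ give
\[
|\alpha|\lesssim\eps e^{-|z|/2}(1+\eps^2\log\tau)^\gamma .
\]
We conclude as in \eqref{E:ubd}.

(2) After scaling $O$, we may choose $\varphi$ with $a_\varphi\in O$. By Lemma \ref{L:first} and \eqref{E:fin} at $\tau=1/\eps$, we have $a(0)/\eps\to a_\varphi$. So $a(0)\in\eps O$ for small $\eps$, and $|\alpha(\tau,0)|\gtrsim\eps\tau^{c\eps^2}$ for large $\tau$. Since $\pt_\tau\alpha(\tau,0)\to0$, the maximum of $|U(\cdot,0)|$ on $[\tau,\tau+2\pi]$ has the same lower bound. It remains to decrease $c$. \qed

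\subsection{Proof of Corollary \ref{C:conj}}
As in \cite[Theorem 1.16]{MSU}, the limit ODE systems are solved explicitly. For \eqref{E:m1} put $c_\pm=(\alpha_1\pm i\alpha_2)/2$ and $\psi=-6c_+\ol{c_-}$. For \eqref{E:m2} put $c_\pm=(\alpha_1\pm\alpha_2)/2$ and $\psi=-2(c_+\ol{c_-}+2\ol{c_+}c_-)$. In both cases \eqref{E:ODE} reads
\[
c_+'=i\psi c_+,\qquad c_-'=i\ol\psi c_- .
\]
Hence $c_+\ol{c_-}$ and $\psi$ are constant, and (b) holds. By Theorem \ref{T:class}, Theorem \ref{T:asym} applies. It gives the formulas with $f_\pm(y)=2(1-y^2)^{-1/4}c_\pm$, where $c_\pm$ are computed from $\mathfrak a(y)$. \qed

\section{Proof of Theorem \ref{T:blow}}\label{S:blow}
We use the test function method, with the free wave $u_1$ as part of the test function.

\emph{Choice of the data.} Let $\chi\neq0$ be real, even, smooth, and supported in $[-R/4,R/4]$. Put $h=\langle\cdot\rangle^{-10}*\hat\chi^2$. Then $h$ is even, $h(\xi)\sim\langle\xi\rangle^{-10}$, and $|h^{(j)}(\xi)|\lesssim_j\langle\xi\rangle^{-10-j}$. Its inverse Fourier transform is supported in $[-R/2,R/2]$. Therefore
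\[
u_1=\eps\Im\int_\R e^{i((t+R/2)\langle\xi\rangle-x\xi)}h(\xi)\frac{d\xi}{\langle\xi\rangle}
\]
is a free solution whose data at $t=0$ lie in $\mathcal D_R$. For $u_2$ we take $\eps$ times any nonzero smooth data supported in $[-R/4,R/4]$. We choose their sign so that $\int(u_1\pt_tu_2-u_2\pt_tu_1)\,dx\ge0$ at $t=0$. Suppose that the solution is global.

In this section we put $t+R/2=\tau\cosh z$, $x=\tau\sinh z$, and $U_j=\tau^{1/2}u_j$, with $\tau$ large. On the support of $U_2$ we have $|z|\le\log(4\tau/R)$. With $H(\theta)=h(\sinh\theta)$,
\[
u_1=\eps\Im\int_\R e^{i\tau\cosh\theta}H(z+\theta)\,d\theta,\qquad|H^{(j)}(z+\theta)|\lesssim_je^{10|\theta|}H(z).
\]
We use stationary phase near $\theta=0$. Elsewhere we integrate by parts repeatedly, gaining $(\tau\sinh\theta)^{-1}$ each time. This gives, uniformly in $z$,
\[
U_1=\sqrt{2\pi}\,\eps H(z)\big(\sin(\tau+\pi/4)+O(\tau^{-1})\big),\qquad|\pt_\tau U_1|\lesssim\eps H(z).
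\]
Hence $U_1\ne0$ and $|\pt_\tau U_1|\lesssim|U_1|$ for $\tau\in I_j=[2\pi j,2\pi j+1]$ and large $j$.

\emph{A monotone quantity.} Put $W(\tau)=\int(U_1\pt_\tau U_2-U_2\pt_\tau U_1)\,dz$. Since $u_1\square u_2-u_2\square u_1=u_1^2u_2^2$, the divergence theorem gives
\[
W\ge0,\qquad W'=\tau^{-1}\int U_1^2U_2^2\,dz .
\]
If $W$ vanished on some $I_j$ with $j$ large, then so would $U_2$. Backward uniqueness for $(\square+1)v=(u_1u_2)v$ would then give $u_2=0$. Thus $W>0$ for large $\tau$.

Let $[\tau,\tau+\Delta]\subset I_j$. Take a smooth $\eta\ge0$ supported in this interval, with $\int\eta=1$ and $|\eta|+|\eta'|\lesssim\Delta^{-2}$. Then
\[
W(\tau)\le\int\eta W=-\iint(\eta'U_1+2\eta\,\pt_\tau U_1)U_2\lesssim\Delta^{-2}\int_\tau^{\tau+\Delta}\!\!\int|U_1U_2| .
\]
Put $L_j=j\log j$. By the Cauchy-Schwarz inequality and the bound on the support,
\begin{equation}\label{E:ric}
W(\tau+\Delta)-W(\tau)\ge c\,\Delta^3W(\tau)^2/L_j .
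\end{equation}

Fix $\Lambda$ so large that the numbers $\Delta_m=(c\Lambda2^m)^{-1/3}$, $m\ge0$, have sum at most one. Suppose that $W_j:=W(2\pi j)\ge\Lambda L_j$ for some large $j$. Applying \eqref{E:ric} successively with $\Delta_0,\Delta_1,\dots$, we find that $W$ reaches $2^m\Lambda L_j$ on $I_j$ for every $m$. This is impossible, since $W$ is continuous. Hence $W_j<\Lambda L_j$ for all large $j$. Now \eqref{E:ric} with $\Delta=1$ gives
\[
\frac1{W_j}-\frac1{W_{j+1}}\ge\frac{c}{(1+c\Lambda)L_j}.
\]
Since $\sum1/L_j=\infty$, this is a contradiction. \qed

\end{document}
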